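\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\md}[1]{#1\mbox{-{\rm mod}}}
\newcommand{\smd}[1]{#1\mbox{-\underline{\rm mod}}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\bpk}[3]{\langle #1|#2|#3\rangle}

\begin{document}
\title[Two bimodules for a quadratic monomial algebra]
{Two bimodules and the singularity category of a quadratic monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of X.-W. Chen relates a quadratic monomial algebra to an algebra with radical square zero by a zigzag of pre-triangle equivalences, and hence by a singular equivalence. We give a short proof. We write down two bimodules and check, on bases of paths, that their tensor products are first syzygies of the regular bimodules. A single tensor functor then replaces the zigzag, and the singular equivalence always has level one.
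\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. Its singularity category $\Dsg(A)$ is what remains of the bounded derived category when the perfect complexes are made zero \cite{Buc,Orl}. It can also be obtained from the stable module category $\smd{A}$ by inverting the syzygy functor; see \cite{KV}. Triangle equivalences between singularity categories are known as singular equivalences. Their counterparts for stable module categories are the pre-triangle equivalences of \cite{Chen}, which become equivalences once the syzygy functors are inverted.

Suppose that $A$ is quadratic monomial, and let $B$ be the algebra with radical square zero given by its relation quiver. Chen's theorem \cite[Theorem 4.4]{Chen} states that $\smd{A}$ and $\smd{B}$ are connected by a zigzag of pre-triangle equivalences, and that there is a singular equivalence between $A$ and $B$. Its proof passes through the stable category of semisimple $B$-modules. It uses the theorem of Zimmermann Huisgen on second syzygies \cite{Zim}, a computation of the stable morphisms between the left ideals generated by arrows, and the theory of stabilization, including the result of \cite{KV}.

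The closest later work is due to Chen, Liu and Wang \cite{CLW}. Starting from Chen's equivalence, they realize it as the tensor functor of an explicit $A$-$B$-bimodule $M$. By studying the duals of $M$, they also obtain a singular equivalence with level in the sense of Wang \cite{Wang}, under extra hypotheses which cover the Gorenstein case. We mention that these singularity categories are described through Koszul duality in \cite{Bou}.

The purpose of this note is to prove Chen's theorem directly; see Theorem \ref{thm:main}. We keep the bimodule $M$ of \cite{CLW}, but we pair it with its mirror image $N$, twisted by a sign, rather than with a dual. Inspecting paths shows that $M\otimes_BN$ and $N\otimes_AM$ are first syzygies of the bimodules $A$ and $B$. Hence, for $G=M\otimes_B-$ and $H=N\otimes_A-$, the syzygy functors factor as
\[
\Omega_A=GH \quad\mbox{and}\quad \Omega_B=HG.
\]
The theorem follows formally from these factorizations and one sign check. None of the ingredients of the original proof listed above is needed, and we use only the basic properties of stable and derived categories. The conclusion is also stronger: $H$ itself is a pre-triangle equivalence, and $(M,N)$ defines a singular equivalence with level one for every $A$; see Corollary \ref{cor:level}.

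The pattern of the two factorizations is that of an elementary strong shift equivalence \cite{Wil}. For its use with graded modules over path algebras, see \cite{Smith}; compare \cite{HS}.

Section 2 contains the definitions and the formal part of the argument. In Section 3, we construct the bimodules and prove the theorem. Section 4 gives the consequence on levels and an example.

\section{Singular equivalences and pre-triangle equivalences}

In this section, we fix the terminology and explain how the two factorizations are used. Algebras are finite dimensional over $k$, functors are $k$-linear, and $k$ acts centrally on bimodules. We write $\md{A}$ for the category of finitely generated left $A$-modules, and $\smd{A}$ for its quotient by the morphisms factoring through projective modules. The \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $\mathbf{D}^b(\md{A})$ by the perfect complexes, and $\Sigma$ denotes its translation functor.

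By a \emph{presentation} of a module $X$, we mean an exact sequence $0\to X'\to P\to X\to 0$ with $P$ projective. Given two presentations of $X$, a lifting of $\Id_X$ induces a \emph{comparison map} between their left terms. In $\smd{A}$, this map is invertible and does not depend on the lifting. Choosing a presentation for each module defines the syzygy functor $\Omega_A\colon X\mapsto X'$. With the left triangles induced by short exact sequences, $\smd{A}$ is then a left triangulated category; see \cite{BM}.

A \emph{triangle functor} $(H,\delta)\colon(\mathcal{C},\Omega)\to(\mathcal{C}',\Omega')$ between left triangulated categories is an additive functor $H$ with a natural isomorphism $\delta\colon H\Omega\to\Omega'H$, which together preserve left triangles. Denote by $\delta^i\colon H\Omega^i\to{\Omega'}^iH$ the iterates of $\delta$. Following \cite[Section 2]{Chen}, it is a \emph{pre-triangle equivalence} if the three conditions below hold.
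\begin{enumerate}
\item[(S1)] Each $g\colon HX\to HX'$ satisfies ${\Omega'}^i(g)=\delta^i_{X'}\circ H(f)\circ(\delta^i_X)^{-1}$ for some $i\geq 0$ and some $f\colon\Omega^iX\to\Omega^iX'$.
\item[(S2)] If $f,f'\colon X\to X'$ satisfy $H(f)=H(f')$, then $\Omega^i(f)=\Omega^i(f')$ for some $i\geq 0$.
\item[(S3)] Each object $Y$ of $\mathcal{C}'$ satisfies ${\Omega'}^iY\simeq HX$ for some $i\geq 0$ and some $X$.
\end{enumerate}
Left triangulated categories connected by a finite zigzag of such functors are \emph{pre-triangle quasi-equivalent}.

An exact functor $H\colon\md{A}\to\md{B}$ which preserves projective modules induces triangle functors $\Dsg(A)\to\Dsg(B)$ and $(H,\delta)\colon\smd{A}\to\smd{B}$. Here, $\delta_X$ is the comparison map from the image of the chosen presentation of $X$ to the chosen presentation of $HX$. Other choices of presentations only replace $\Omega_A$, $\Omega_B$ and $\delta$ by their transports along comparison maps, which affects neither the left triangles nor (S1)--(S3). So we need not use projective covers.

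Part (1) of the next lemma is the usual argument for singular equivalences with level; compare \cite[Remark 2.2]{Wang} and \cite[Section 4]{CLW}.

\begin{lem}\label{lem:formal}
Let $G\colon\md{B}\to\md{A}$ and $H\colon\md{A}\to\md{B}$ be exact functors which preserve projective modules. Suppose that there are presentations
\begin{align*}
\xi_X&\colon\; 0\longrightarrow GH(X)\longrightarrow P(X)\longrightarrow X\longrightarrow 0,\\
\zeta_Y&\colon\; 0\longrightarrow HG(Y)\longrightarrow P'(Y)\longrightarrow Y\longrightarrow 0,
\end{align*}
which are additive and functorial in $X\in\md{A}$ and $Y\in\md{B}$.
\begin{enumerate}
\item The functors $G$ and $H$ induce singular equivalences.
\item Suppose further that, for each $X$, the comparison map from $\zeta_{HX}$ to $H(\xi_X)$ is $-\Id$. Then $H\colon\smd{A}\to\smd{B}$ is a pre-triangle equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply $\xi$ termwise to a bounded complex $X$. We obtain an exact sequence of complexes with perfect middle term, so its connecting morphism $X\to\Sigma GH(X)$ is invertible in $\Dsg(A)$. This morphism is natural for chain maps. It is therefore natural on $\Dsg(A)$, where every morphism is a composite of chain maps and inverses of chain maps. Thus $GH\simeq\Sigma^{-1}$ on $\Dsg(A)$, and likewise $HG\simeq\Sigma^{-1}$ on $\Dsg(B)$. Hence $G$ and $H$ are equivalences.

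(2) Choose the presentations $\xi$ and $\zeta$, so that $\Omega_A=GH$ and $\Omega_B=HG$ as functors. By assumption $\delta=-\Id$, and the two signs in (S1) cancel. All three conditions now hold with $i=1$. For (S1), take $f=G(g)$; then $\Omega_B(g)=H(f)$. For (S2), apply $G$ to $H(f)=H(f')$. For (S3), take $X=G(Y)$.
\end{proof}

\section{The two bimodules of a quadratic monomial algebra}

In this section, we produce the data of Lemma \ref{lem:formal} for a quadratic monomial algebra.

Let $Q$ be a finite quiver with set of arrows $Q_1$. A path $p$ goes from $s(p)$ to $t(p)$, paths are composed from right to left, and $e_i$ is the trivial path at $i$. Let $A=kQ/I$ be \emph{quadratic monomial}, that is, $I$ is an admissible ideal generated by a set $\FF$ of paths of length two. We call the elements of $\FF$ \emph{relations}. A path is \emph{nonzero} if it contains no relation. The nonzero paths form a basis of $A$.

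The \emph{relation quiver} $\mathcal{R}_A$ of \cite{CSZ} has vertex set $Q_1$, and one arrow $[\beta\alpha]\colon\alpha\to\beta$ for each $\beta\alpha\in\FF$. Put $B=k\mathcal{R}_A/J^2$, where $J$ is the ideal generated by the arrows. The idempotents $e_\alpha$ and the arrows $[\beta\alpha]$ form a basis of $B$. We write $S_\alpha$ for the simple $B$-module at $\alpha$, and $E\subseteq A$ and $D\subseteq B$ for the subalgebras spanned by the trivial paths.

Consider the projective left $A$-module and the projective right $A$-module
\[
M=\bigoplus_{\alpha\in Q_1}Ae_{t(\alpha)}\quad\mbox{and}\quad N=\bigoplus_{\alpha\in Q_1}e_{s(\alpha)}A.
\]
Denote the generators $e_{t(\alpha)}$ and $e_{s(\alpha)}$ of the summands indexed by $\alpha$ by $\ket{\alpha}$ and $\bra{\alpha}$, respectively. Then $M$ has a basis of elements $p\ket{\alpha}$ and $N$ has a basis of elements $\bra{\alpha}q$, where $p$ and $q$ are nonzero paths with $s(p)=t(\alpha)$ and $t(q)=s(\alpha)$. The paths $p\alpha$ and $\alpha q$ are allowed to be zero in $A$.

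We let $e_\alpha\in B$ act on $M$ and on $N$ as the projection onto the summand indexed by $\alpha$. For $\beta\alpha\in\FF$, we set
\begin{equation}\label{eq:action}
p\ket{\beta}\cdot[\beta\alpha]=p\beta\ket{\alpha}
\quad\mbox{and}\quad
[\beta\alpha]\cdot\bra{\alpha}q=-\bra{\beta}\alpha q.
\end{equation}
These operations are $A$-linear. A path $[\gamma\beta][\beta\alpha]$ acts by zero, since $\gamma\beta=0=\beta\alpha$ in $A$. So $M$ is an $A$-$B$-bimodule and $N$ is a $B$-$A$-bimodule.

The following theorem contains \cite[Theorem 4.4]{Chen}.

\begin{thm}\label{thm:main}
Let $A$ be a quadratic monomial algebra, and let $B=k\mathcal{R}_A/J^2$. Then
\[
N\otimes_A-\colon\smd{A}\longrightarrow\smd{B}
\]
is a pre-triangle equivalence. In particular, $\smd{A}$ and $\smd{B}$ are pre-triangle quasi-equivalent. Moreover, $N\otimes_A-$ and $M\otimes_B-$ induce singular equivalences between $A$ and $B$, and the latter sends $S_\alpha$ to $A\alpha$ for each arrow $\alpha$.
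\end{thm}

We begin with the one-sided structures. For $M$, compare \cite[Section 6]{CLW}.

\begin{lem}\label{lem:proj}
The right $B$-module $M$ and the left $B$-module $N$ are projective. More precisely, $M$ is the direct sum of the submodules $p\ket{\beta}B\simeq e_\beta B$ with $p\beta$ nonzero.
\end{lem}

\begin{proof}
If $p\beta$ is nonzero, the map $e_\beta B\to M$, $b\mapsto p\ket{\beta}b$, sends the basis of $e_\beta B$ to the elements $p\ket{\beta}$ and $p\beta\ket{\alpha}$ with $\beta\alpha\in\FF$. Each basis element $r\ket{\alpha}$ of $M$ arises exactly once in this way. Indeed, either $r\alpha$ is nonzero, or $r=p\beta$ with $\beta\alpha\in\FF$, and not both. The argument for $N$ is symmetric; the sign plays no role.
\end{proof}

Next we compute the two tensor products. We write $\mu$ for multiplication maps. The first sequence is essentially the familiar beginning of the bimodule resolution of $A$; compare \cite{Bar}.

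\begin{lem}\label{lem:MN}
There is an exact sequence of $A$-$A$-bimodules
\begin{equation}\label{eq:A}
0\longrightarrow M\otimes_BN\stackrel{\iota}\longrightarrow A\otimes_EA\stackrel{\mu}\longrightarrow A\longrightarrow 0,
\end{equation}
where $\iota(p\ket{\alpha}\otimes\bra{\alpha}q)=p\alpha\otimes q-p\otimes\alpha q$.
\end{lem}

\begin{proof}
The formula defines a bimodule map on $M\otimes_DN$. For $\beta\alpha\in\FF$, it sends both $p\beta\ket{\alpha}\otimes\bra{\alpha}q$ and $-p\ket{\beta}\otimes\bra{\beta}\alpha q$ to $-p\beta\otimes\alpha q$. By \eqref{eq:action}, it descends to $M\otimes_BN$.

By Lemma \ref{lem:proj}, the elements $p\ket{\alpha}\otimes\bra{\alpha}q$ with $p\alpha$ and $q$ nonzero form a basis of $M\otimes_BN$. Their images, together with the elements $e_{t(q)}\otimes q$, form a basis of $A\otimes_EA$: they are obtained from the basis $\{r\otimes q\}$ of pairs of composable nonzero paths by a change which is unitriangular with respect to the length of $r$. The map $\mu$ kills these images, and sends the elements $e_{t(q)}\otimes q$ bijectively to a basis of $A$. This proves the exactness.
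\end{proof}

The bimodule $N\otimes_AM=\bigoplus_{\beta,\alpha}e_{s(\beta)}Ae_{t(\alpha)}$ has a basis of elements $\bpk{\beta}{p}{\alpha}=\bra{\beta}\otimes p\ket{\alpha}$, where $p$ is a nonzero path from $t(\alpha)$ to $s(\beta)$. We write $\bk{\beta}{\alpha}$ when $p$ is trivial. For $\gamma\beta,\alpha\lambda\in\FF$, we have
\begin{equation}\label{eq:action2}
[\gamma\beta]\cdot\bpk{\beta}{p}{\alpha}=-\bpk{\gamma}{\beta p}{\alpha}
\quad\mbox{and}\quad
\bpk{\beta}{p}{\alpha}\cdot[\alpha\lambda]=\bpk{\beta}{p\alpha}{\lambda}.
\end{equation}
Let $K$ be the span of the elements $\bk{\beta}{\alpha}$ with $\beta\alpha\in\FF$ and the elements $\bpk{\gamma}{\beta}{\alpha}$ with $\gamma\beta,\beta\alpha\in\FF$. By \eqref{eq:action2}, it is a sub-bimodule, and it is generated by the elements of the first kind as a left $B$-module.

\begin{lem}\label{lem:NM}
We have $N\otimes_AM=K\oplus L$ for a projective $B$-$B$-bimodule $L$. There is an exact sequence of $B$-$B$-bimodules
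\begin{equation}\label{eq:B}
0\longrightarrow N\otimes_AM\xrightarrow{\;\kappa\oplus\Id_L\;}(B\otimes_DB)\oplus L\xrightarrow{\;(\mu,\,0)\;}B\longrightarrow 0,
\end{equation}
where $\kappa\colon K\to B\otimes_DB$ sends $\bk{\beta}{\alpha}$ to $d[\beta\alpha]:=[\beta\alpha]\otimes e_\alpha-e_\beta\otimes[\beta\alpha]$.
\end{lem}

\begin{proof}
Let $\beta p\alpha$ be a nonzero path of length at least two. The bimodule map $Be_\beta\otimes_ke_\alpha B\to N\otimes_AM$ with $e_\beta\otimes e_\alpha\mapsto\bpk{\beta}{p}{\alpha}$ sends the obvious basis, up to signs, to the basis elements
\begin{equation}\label{eq:list}
\bpk{\beta}{p}{\alpha},\quad \bpk{\gamma}{\beta p}{\alpha},\quad \bpk{\beta}{p\alpha}{\lambda},\quad \bpk{\gamma}{\beta p\alpha}{\lambda}
\qquad(\gamma\beta,\ \alpha\lambda\in\FF).
\end{equation}
We claim that each basis element outside $K$ occurs in exactly one such list, and that those in $K$ occur in none.

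Erasing the brackets and bars identifies the basis of $N\otimes_AM$ with the set of paths $w$ in $Q$ of length at least two which contain relations only at their two ends, if at all. The list \eqref{eq:list} is obtained from $\beta p\alpha$ by attaching at most one arrow at each end, each attached arrow creating a relation. So the only candidate for $\beta p\alpha$ is obtained from $w$ by deleting the outermost arrow at each end which is a relation. This leaves a nonzero path of length at least two, unless $w$ is a relation, or $w$ has length three and both its ends are relations. These exceptions are the basis of $K$, which proves the claim. Hence $N\otimes_AM=K\oplus L$, where $L$ is the direct sum of the projective bimodules $Be_\beta\otimes_ke_\alpha B$, one for each nonzero path $\beta p\alpha$.

The kernel of $\mu\colon B\otimes_DB\to B$ has a basis formed by the elements $d[\beta\alpha]$ and $[\gamma\beta]\otimes[\beta\alpha]$. The arrows of $\mathcal{R}_A$ annihilate the latter, and
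\[
[\gamma\beta]\cdot d[\beta\alpha]=-[\gamma\beta]\otimes[\beta\alpha],\qquad d[\gamma\beta]\cdot[\beta\alpha]=[\gamma\beta]\otimes[\beta\alpha].
\]
These are exactly the rules \eqref{eq:action2} on $K$. So $\bk{\beta}{\alpha}\mapsto d[\beta\alpha]$ and $\bpk{\gamma}{\beta}{\alpha}\mapsto[\gamma\beta]\otimes[\beta\alpha]$ define a bimodule isomorphism $\kappa$ from $K$ onto the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $G=M\otimes_B-$ and $H=N\otimes_A-$. By Lemma \ref{lem:proj}, both bimodules are projective on each side, so $G$ and $H$ are exact and preserve projective modules. The sequences \eqref{eq:A} and \eqref{eq:B} split as sequences of right modules, and their middle terms are projective bimodules. Tensoring them with $X$ and $Y$ therefore gives presentations $\xi_X$ and $\zeta_Y$ as in Lemma \ref{lem:formal}. Part (1) of that lemma yields the singular equivalences. We also have
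\[
G(S_\alpha)=Ae_{t(\alpha)}\Big/\sum_{\{\beta\,\mid\,\beta\alpha\in\FF\}}A\beta\;\simeq\;A\alpha,
\]
the isomorphism being right multiplication by $\alpha$.

It remains to check the sign in Lemma \ref{lem:formal}(2). The presentations $\zeta_{HX}$ and $H(\xi_X)$ are obtained by applying $-\otimes_AX$ to the top and bottom rows of the following diagram of $B$-$A$-bimodules.
\[\xymatrix@C=1.5pc{
0\ar[r] & N\otimes_AM\otimes_BN\ar[d]_-{-\Id}\ar[r] & (B\otimes_DN)\oplus(L\otimes_BN)\ar[d]^-{\phi}\ar[r] & N\ar@{=}[d]\ar[r] & 0\\
0\ar[r] & N\otimes_AM\otimes_BN\ar[r]^-{\Id\otimes\iota} & N\otimes_EA\ar[r] & N\ar[r] & 0
}\]
We define $\phi$ by $b\otimes\bra{\alpha}q\mapsto(b\cdot\bra{\alpha})\otimes q$ on $B\otimes_DN$, and as the restriction of $-\Id\otimes\iota$ on $L\otimes_BN$. Then the right square commutes, and the left square commutes on $L\otimes_BN$. The bimodule $K\otimes_BN$ is generated by the elements $z=\bk{\beta}{\alpha}\otimes\bra{\alpha}$ with $\beta\alpha\in\FF$. For these, \eqref{eq:action} gives
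\begin{align*}
\phi\bigl((\kappa\otimes\Id)(z)\bigr)
&=\phi\bigl([\beta\alpha]\otimes\bra{\alpha}+e_\beta\otimes(\bra{\beta}\alpha)\bigr)\\
&=-(\bra{\beta}\alpha)\otimes 1+\bra{\beta}\otimes\alpha\;=\;-(\Id\otimes\iota)(z).
\end{align*}
So the diagram commutes, and Lemma \ref{lem:formal}(2) completes the proof.
\end{proof}

\section{A consequence and an example}

In this section, we record what the proof gives beyond Chen's theorem.

Put $A^e=A\otimes_kA^{\rm op}$. Recall from \cite{Wang} and \cite[Section 4]{CLW} that two bimodules ${}_AM_B$ and ${}_BN_A$, finitely generated projective on each side, define a \emph{singular equivalence with level $n$} if $M\otimes_BN\simeq\Omega^n_{A^e}(A)$ in $\smd{A^e}$ and $N\otimes_AM\simeq\Omega^n_{B^e}(B)$ in $\smd{B^e}$. In \cite{CLW}, a partner of $M$ with this property is obtained under additional hypotheses on $A$. They are not needed.

\begin{cor}\label{cor:level}
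For every quadratic monomial algebra $A$, the pair $(M,N)$ defines a singular equivalence with level one between $A$ and $k\mathcal{R}_A/J^2$.
\end{cor}

\begin{proof}
Lemma \ref{lem:proj} gives the projectivity, and \eqref{eq:A} and \eqref{eq:B} are presentations of the bimodules $A$ and $B$.
\end{proof}

\begin{rem}
In the present terminology, the result of \cite{KV} says that the canonical functor $\smd{A}\to\Dsg(A)$ is a pre-triangle equivalence. A reader who accepts it may skip Lemma \ref{lem:formal}(2) and the sign check: the singular equivalence alone gives the zigzag $\smd{A}\to\Dsg(A)\simeq\Dsg(B)\leftarrow\smd{B}$, and hence the theorem as stated in \cite{Chen}. We included the check because it avoids this citation and produces a single functor.
\end{rem}

We close by illustrating Lemma \ref{lem:NM} on a non-Gorenstein algebra from \cite[Section 5]{Chen}.

\begin{exm}
Let $A=k\langle x,y\rangle/(x^2,y^2,yx)$, with basis $1,x,y,xy$. The algebra $B$ has basis $e_x,e_y,[xx],[yx],[yy]$, and $N\otimes_AM$ has dimension $2\cdot 4\cdot 2=16$. The summand $K$ has dimension $7$, its basis being indexed by the paths
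\[
xx,\quad yx,\quad yy,\quad xxx,\quad yxx,\quad yyx,\quad yyy.
\]
This agrees with $\dim(B\otimes_DB)-\dim B=12-5$. The only nonzero path of length at least two is $xy$. It generates $L\simeq Be_x\otimes_ke_yB$, which accounts for the other $9$ dimensions.
\end{exm}

\end{document}
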